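\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Blow-up profiles of general radial solutions of the parabolic-elliptic Keller--Segel system in dimensions $N\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a nonnegative radial solution of
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+u\qquad\text{in }\R^N\times(0,T),\quad N\ge3,
\]
with an isolated blow-up point at the origin and final profile $U$. We prove that $\alpha=\lim_{x\to0}|x|^2U(x)$ always exists in $[0,\infty]$. Neither monotonicity nor a condition at infinity is assumed. For nonconstant nonincreasing data we show, in every dimension $N\ge3$, that blow-up occurs only at the origin and that $0<\alpha<\infty$. This answers two questions of Chabi and Souplet. For such data, blow-up is of type II exactly when $\alpha=2(N-2)$. Without monotonicity the value $\alpha=0$ does occur, and it always corresponds to a Dirac mass plus a bounded function.

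\smallskip\noindent\textbf{AMS (2020) Subject Classification}: 92C17, 35B40, 35B44, 35K40.
\end{abstract}

\section{Introduction}

The subject of this paper is the final profile of blow-up solutions of the Keller--Segel--Patlak system
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\R^N,\ 0<t<T,\\[1mm]
0=\Delta v+u, & x\in\R^N,\ 0<t<T,\\[1mm]
u(x,0)=u_0(x), & x\in\R^N,
\end{array}\right.
\end{equation}
a reduced form of the chemotaxis model of \cite{KS}. Throughout, $N\ge3$, $T$ is the maximal existence time, $u$ and $v$ are radial, and
\begin{equation}\label{data}
0\le u_0\in L^\infty(\R^N),\qquad u_0\text{ is radially symmetric.}
\end{equation}
When $T<\infty$, the blow-up set $B(u)$ consists of the points $x_0$ such that $u$ is unbounded in every neighbourhood of $(x_0,T)$. The final profile is $U(x)=\lim_{t\to T}u(x,t)$. Blow-up at the origin is of type I if $(T-t)u$ is bounded near $(0,T)$, and of type II otherwise.

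Several radial blow-up mechanisms coexist when $N\ge3$. There are backward self-similar solutions, with $U=C|x|^{-2}$ \cite{HMV2,BCKSV,GMS}. There are rings that collapse into a Dirac mass \cite{HMV1,CGMN}. For $N\ge11$ there are type II solutions that concentrate a steady state \cite{MS1,HQSW}. For $N=3,4$ there are solutions with $U\sim C|\log|x||^{(N-2)/N}|x|^{-2}$ \cite{NNZ}. The general results on $U$ have so far required that
\begin{equation}\label{mono}
u_0\text{ is nonincreasing in }|x|\text{ and is not constant.}
\end{equation}

\begin{theoa}[Souplet--Winkler \cite{SW}]
Assume \eqref{data}, \eqref{mono}, $T<\infty$, and that $u$ and $\nabla v$ stay bounded near some point of $\R^N$ as $t\to T$. Then $B(u)=\{0\}$ and $u(x,t)\le C|x|^{-2}$ for $0<|x|\le1$, $0<t<T$.
\end{theoa}

Souplet and Winkler obtained a matching lower bound for $U$ under a time monotonicity condition, and asked whether $|x|^2U(x)$ converges as $x\to0$. Two answers are known.

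\begin{theob}[Bai--Zhou \cite{BZ}]
Under the hypotheses of Theorem A, suppose that $r^{2-N}\int_{|x|\le r}u_0$ has a limit as $r\to\infty$. Then $\lim_{x\to0}|x|^2U(x)$ exists in $[0,\infty)$.
\end{theob}

\begin{theoc}[Chabi--Souplet \cite{CS}]
Under the hypotheses of Theorem A, suppose that blow-up is of type I, which is automatic for $3\le N\le9$ by \cite{MS2}. Then $\lim_{x\to0}|x|^2U(x)$ exists in $(0,\infty)$, and $u$ is equivalent to a backward self-similar solution as $(x,t)\to(0,T)$.
\end{theoc}

Two problems are left open in \cite[Remark 3.1]{CS}. Does a positive limit exist without the type I hypothesis? Can $B(u)=\R^N$ hold under \eqref{mono}? The second was already raised in \cite{SW}. We solve both, and we also prove that the limit exists without \eqref{mono}.

Let $r=|x|$ and
\[
M(r,t)=\int_0^r\rho^{N-1}u(\rho,t)\,d\rho,\qquad w=r^{-N}M,\qquad m=r^2w .
\]
If $B(u)\ne\R^N$, then $U$ and $W=w(\cdot,T)$ exist and are smooth in a punctured ball (Lemma \ref{smooth}). In that ball $u(\cdot,t)$ converges weakly to $|S^{N-1}|M_0\,\delta_0+U$, where $M_0=\lim_{r\to0}M(r,T)$.

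\begin{theo}\label{main}
Let $N\ge3$. Assume \eqref{data}, $T<\infty$ and $0\in B(u)\ne\R^N$. Then
\[
\alpha=\lim_{x\to0}|x|^2U(x)\quad\text{exists in }[0,\infty].
\]
Moreover:
\begin{itemize}
\item[(i)] If $\alpha=0$, then $U$ is bounded near the origin and $M_0>0$.
\item[(ii)] If $0<\alpha<\infty$ and $\alpha\ne2(N-2)$, then $M_0=0$ and blow-up at the origin is of type I. There is a smooth positive self-similar profile $\Psi$, with $\xi^2\Psi(\xi)\to\alpha$ as $\xi\to\infty$, such that
\[
u(x,t)=\frac{1+o(1)}{T-t}\,\Psi\Big(\frac{|x|}{\sqrt{T-t}}\Big)\qquad\text{as }(x,t)\to(0,T).
\]
\item[(iii)] If $\alpha=2(N-2)$, then $N\ge10$, $M_0=0$ and blow-up at the origin is of type II. For every $\theta>0$, $|x|^2u(x,t)\to2(N-2)$ as $(x,t)\to(0,T)$ with $|x|\ge\theta\sqrt{T-t}$.
\item[(iv)] If $\alpha=\infty$, then $r^2W(r)\to\infty$ as $r\to0$, and for some $c>0$ and all small $r$
\begin{equation}\label{gap}
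r^2U(r)\ge c\,\big(r^2W(r)\big)^{\vartheta},\qquad\vartheta=\frac{2N-2}{3N-2}.
\end{equation}
In particular $U(r)\ge c\,r^{-2N^2/(3N-2)}$ if $M_0>0$.
\end{itemize}
\end{theo}

\begin{theo}\label{decr}
Let $N\ge3$. Assume \eqref{data}, \eqref{mono} and $T<\infty$. Then $B(u)=\{0\}$ and $0<\alpha<\infty$. Blow-up is of type II if and only if $\alpha=2(N-2)$.
\end{theo}

Positivity of $\alpha$ fails without \eqref{mono}, in every dimension.

\begin{theo}\label{ring}
Let $N\ge3$. Let $\varphi\ge0$ be a nonzero smooth radial function supported in $\{1\le|x|^N/N\le5/4\}$, whose radial derivative changes sign exactly once. If $u_0=A\varphi$ and $A$ is large, then $T<\infty$, $B(u)=\{0\}$, $M_0>0$ and $U$ is bounded. In particular $\alpha=0$.
\end{theo}

\begin{rem}\rm
The hypothesis $B(u)\neq\R^N$ in Theorem \ref{main} only ensures that there is a final profile. Case (ii) contains the self-similar solutions, case (iii) contains every type II solution satisfying \eqref{mono}, and case (iv) contains the solutions of \cite{NNZ}. We do not decide whether (iii) occurs for $N=10$, and we do not determine the blow-up rate in (i) and (iv). Ring collapse was constructed rigorously in \cite{CGMN}. What Theorem \ref{ring} adds is an explicit class of data and the boundedness of $U$.
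\end{rem}

We now describe the method. As in \cite{SW,BZ,CS}, we use the scalar equation
\begin{equation}\label{weq}
w_t=w_{rr}+\frac{N+1}{r}w_r+(Nw+rw_r)w,\qquad u=Nw+rw_r .
\end{equation}
Instead of intersecting $w$ with self-similar solutions as in \cite{BZ}, we count the zeros of its derivative along the scaling group. This shows that
\[
\mu=\lim_{r\to0}r^2W(r)\in[0,\infty]
\]
exists (Lemma \ref{mu}). The proof then splits in two.

\begin{prop}\label{finite}
Under the hypotheses of Theorem \ref{main}, suppose that $\mu<\infty$. Then $\mu>0$, $\alpha=(N-2)\mu$, and the conclusions of (ii) or (iii) hold according as $\mu\ne2$ or $\mu=2$.
\end{prop}

Here a moment inequality bounds $r^2w$, and backward uniqueness identifies the limit of the rescaled solutions. Classifying blow-up by the final profile, with zero numbers and backward uniqueness, is an idea of Matano and Merle \cite{MM1,MM2} for the supercritical heat equation. Their energy estimates are not available for \eqref{weq}, and we use a barrier instead (Lemma \ref{needle}).

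\begin{prop}\label{infinite}
Under the hypotheses of Theorem \ref{main}, suppose that $\mu=\infty$. Then either $U$ is bounded near the origin or \eqref{gap} holds.
\end{prop}

This is the main new step. In the variable $y=r^N/N$, the mass $M$ solves a Burgers equation with degenerate viscosity, and rings are its shocks; this point of view goes back to \cite{HMV1,BCKSV,CGMN}. We follow the outermost characteristic that reaches the origin at time $T$. If \eqref{gap} fails, the density is small around this characteristic at some time. A shock that came close to it later would be fast enough to cross it before time $T$, which is impossible. The density there is therefore bounded up to time $T$.

Section 2 collects preliminaries. Section 3 proves Proposition \ref{finite} and Theorem \ref{decr}. Section 4 proves Proposition \ref{infinite} and Theorems \ref{main} and \ref{ring}.

\section{Preliminaries}

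\subsection{Local existence and the mass function}

Under \eqref{data}, problem \eqref{KS} has a unique maximal classical solution, and $\|u(t)\|_\infty\to\infty$ if $T<\infty$. Radial monotonicity and the total mass are preserved. See \cite[Proposition 5.1]{CS}. For $t>0$ the solution is smooth, and it is positive unless $u_0\equiv0$.

We regard \eqref{weq} as an equation for a radial function on $\R^{N+2}$. A radial function keeps its name whether its variable is $x$, $r$ or $y=r^N/N$. With
\[
\beta=2-\frac2N\in\Big[\frac43,2\Big),\qquad\nu(y)=(Ny)^\beta,
\]
we have
\begin{align}
u_t&=\Delta u+rwu_r+u^2,\label{ueq}\\
M_t&=r^{N-1}u_r+Mu=M_{rr}+\frac{m-N+1}{r}M_r,\label{Mr}\\
M_t&=\nu M_{yy}+MM_y,\qquad M_y=u.\label{My}
\end{align}

\begin{lem}\label{smooth}
Let $T<\infty$. If $B(u)\ne\R^N$, then $\sup_{t<T}M(R_0,t)<\infty$ for some $R_0>0$. Whenever this bound holds, $w$ and $u$ extend smoothly to $\{0<r<R_0\}\times(0,T]$. If $w$ is bounded near $(0,T)$, then $0\notin B(u)$.
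\end{lem}

\begin{proof}
If $B(u)\ne\R^N$, then $u$ is bounded on some annulus $R_0\le r\le R_1$, with $R_0>0$, up to time $T$. Let $0\le\chi\in C_c^\infty(R_0,R_1)$ be nonzero. By \eqref{Mr}, $\frac d{dt}\int\chi M\,dr\le C+C\int\chi M\,dr$. Since $M$ is nondecreasing in $r$, the first claim follows. Where $w$ is locally bounded, \eqref{weq} is a linear equation with locally bounded coefficients $rw$ and $Nw$. Interior estimates and a bootstrap give the other two claims.
\end{proof}

The next lemma is a local form of the classical moment argument for blow-up \cite{JL,BHN}.

\begin{lem}\label{moment}
There is $C=C(N)$ such that, for $r>0$ and $0<t\le t'<T\le\infty$,
\[
m(r,t)\le C\big(1+m(2r,t')\big),\qquad m(r,t)\le C\Big(1+\frac{r^2}{T-t}\Big).
\]
\end{lem}

\begin{proof}
By scaling, let $r=1$. Put $\chi(y)=(1-y)^2$ and $I(t)=\int_0^1\chi M\,dy$. Then $c\,m(1,t)\le I(t)\le Cm(2,t)$. As $\chi$ and $\nu$ are convex, $(\chi\nu)''\ge2\chi'\nu'\ge-C|\chi'|$. Also $\chi\le|\chi'|$ and $\int_0^1|\chi'|=1$. Hence \eqref{My} and Jensen's inequality give
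\[
I'=\int_0^1(\chi\nu)''M+\frac12\int_0^1|\chi'|M^2\ge\frac14\int_0^1|\chi'|M^2-C\ge\frac14I^2-C .
\]
Once $I$ exceeds a constant depending on $N$, it satisfies $I'\ge I^2/8$ at all later times. In that case $I(t)\le I(t')$ and $I(t)\le8/(T-t)$.
\end{proof}

\subsection{Zero number theory and backward uniqueness}

We need the zero number only on bounded domains. The following result is in \cite{Ang,CP}; see also \cite[Theorem 52.28]{QS}. The drift is removed by multiplying $\psi$ by $\exp(\frac12\int_0^r\rho b\,d\rho)$.

\begin{lem}\label{zero}
Let $\psi$ be a smooth radial solution of $\psi_t=\Delta\psi+rb\psi_r+c\psi$ on a closed ball or annulus, for $t_1\le t\le t_2$, with smooth radial coefficients. Suppose that $\psi$ never vanishes on the lateral boundary. Then for $t>t_1$ the number of zeros of $\psi(\cdot,t)$, as a function of $r$, is finite and nonincreasing. It drops strictly across each time at which there is a multiple zero; a zero at $r=0$ counts as multiple. The number of sign changes is nonincreasing on $[t_1,t_2]$, and this also holds under the boundary condition $\psi=0$.
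\end{lem}

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved the following. Let $f$ be bounded and smooth on $(\R^n\setminus B_\theta)\times[t_1,t_2]$, with $|f_t-\Delta f|\le C(|f|+|\nabla f|)$ and $f(\cdot,t_2)=0$. Then $f\equiv0$.

\begin{lem}\label{BU}
Let $w_1,w_2$ be smooth solutions of \eqref{weq} on $(0,\infty)\times(t_1,t_2]$ with $0\le r^2w_i\le C$. If they agree at $t=t_2$, they agree everywhere.
\end{lem}

\begin{proof}
The difference $f=w_1-w_2$ solves $f_t=\Delta f+rw_1f_r+(Nw_1+Nw_2+r\partial_rw_2)f$ in $\R^{N+2}\setminus\{0\}$. By interior estimates the coefficients are bounded on $\{r\ge\theta\}\times[t',t_2]$, for any $\theta>0$ and $t'>t_1$. Apply the theorem just quoted.
\end{proof}

\section{Asymptotic profile when $\mu<\infty$}

\subsection{Backward self-similar solutions}

Let $(-t)^{-1}\Phi(\xi)$, with $\xi=r/\sqrt{-t}$, solve \eqref{weq} for $r>0$ and $t<0$. Put $\Psi=N\Phi+\xi\Phi_\xi$, $f=\xi^2\Phi$ and $g=\xi^2\Psi$. With $'=d/d\log\xi$, the equation becomes
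\begin{equation}\label{ode}
f'=g-(N-2)f,\qquad g'=(2-f)g+\tfrac12\xi^2f' .
\end{equation}
Let $g_*=2(N-2)$ and $H=\frac12(f-2)^2+g-g_*-g_*\log(g/g_*)$. This is the classical Lyapunov function of the stationary problem. Where $g>0$,
\begin{equation}\label{lyap}
H'=-(N-2)(f-2)^2+\frac{\xi^2}{2g}f'(g-g_*).
\end{equation}

\begin{lem}\label{odelem}
If $f,g\ge0$ are bounded and solve \eqref{ode} for $\xi>0$, then either $f\equiv2$ or $\liminf_{\xi\to0}f=0$.
\end{lem}

\begin{proof}
Suppose that $\liminf_{\xi\to0}f>0$. Then $\liminf_{\xi\to0}g>0$ too. Otherwise translates in $\log\xi$ would converge to a bounded entire solution of \eqref{ode} without its last term, with $f>0$ and with $g=0$ at one point. Such a solution has $g\equiv0$ and $f'=-(N-2)f$, so it cannot be bounded.

Thus for small $\xi$ the function $H$ is bounded and comparable to $(f-2)^2+(g-g_*)^2$. Since $f'=(g-g_*)-(N-2)(f-2)$, the last term of \eqref{lyap} is $O(\xi^2H)$. Therefore $\int_0^1(f-2)^2\,d\xi/\xi<\infty$. As $f'$ and $f''$ are bounded near $\xi=0$, we get $f\to2$ and $f'\to0$, so $H\to0$ as $\xi\to0$. Gronwall's lemma applied to $H'\le C\xi^2H$ gives $H=0$ for small $\xi$. By uniqueness, $f\equiv2$.
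\end{proof}

Let $w_a(r)=aw_1(\sqrt a\,r)$ be the regular steady state of \eqref{weq} with $w_a(0)=a>0$. Then $f_1(r)=r^2w_1(r)$ solves \eqref{ode} without its last term, with $g>0$. Now $H'=-(N-2)(f_1-2)^2$, so $f_1$ is global and $(f_1,f_1')\to(2,0)$ as $r\to\infty$. Hence
\begin{equation}\label{steady}
w_a\ge c\min(a,r^{-2}),\qquad w_a\to2r^{-2}\ \text{ in }C^1_{loc}(0,\infty)\text{ as }a\to\infty .
\end{equation}
The characteristic polynomial at $(2,g_*)$ is $\lambda^2+(N-2)\lambda+2(N-2)$. For $3\le N\le9$ its roots are not real, so $f_1-2$ changes sign infinitely often.

\subsection{Asymptotic profile of $W$}

\begin{lem}\label{mu}
If $T<\infty$ and $B(u)\ne\R^N$, then $r^2W(r)$ is monotone near $r=0$. In particular $\mu$ exists.
\end{lem}

\begin{proof}
The functions
\begin{equation}\label{scale}
w_\lambda(r,t)=\lambda^2w(\lambda r,T+\lambda^2t),\qquad t\le0,
\end{equation}
solve \eqref{weq}. Differentiating in $\lambda$, we see that $Z=2w+rw_r-2(T-t)w_t$ solves
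\[
Z_t=\Delta Z+rwZ_r+(2Nw+rw_r)Z\qquad\text{in }\R^{N+2}.
\]
By Lemma \ref{smooth}, $Z(r,T)=(r^2W)_r/r$ on $(0,R_0)$. If this vanishes identically, we are done. Otherwise choose $R<R_0$ with $Z(R,T)\ne0$. Then $Z(R,t)\ne0$ for $t$ near $T$. By Lemma \ref{zero}, the number of sign changes of $Z(\cdot,t)$ in $(0,R)$ stays bounded as $t\to T$. So the limit $Z(\cdot,T)$ has finitely many sign changes there.
\end{proof}

The next lemma excludes concentration inside a ball of small mass.

\begin{lem}\label{needle}
For each $\Lambda\ge2$ there is $\eta_1>0$ with the following property. Let $w$ be a smooth radial solution of \eqref{weq} on $\{r\le1\}\times[0,2)$ with $u\ge0$, $m\le\Lambda$ and $w(1,t)\le\eta_1$. Then $w\le1/(t-1)$ for $r\le1$ and $1<t<2$.
\end{lem}

\begin{proof}
Let $\mathcal L=\partial_t-\partial_r^2-\frac{m-N+1}r\partial_r$, so that $\mathcal LM=0$. For $\eps,c\in(0,\frac12)$ put $\rho=c(1-t)$ and
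\[
F=\eps r^{N-2}+\Lambda\rho^{N-2}\big(2-(\rho/r)^\Lambda\big),\qquad\rho\le r\le1,\quad0\le t<1 .
\]
Using $m\le\Lambda$ and $\rho^{N-3}\le r^{N-4}$, we find
\[
r^{4-N}\mathcal LF\ge\eps(N-2)(2-m)+N\Lambda^2(\rho/r)^{N-2+\Lambda}-2\Lambda(N-2)c .
\]
Consider a point where $M=F$. If $m\le1$, the first term on the right is at least $\eps$. If $m>1$, then $(\rho/r)^{N-2}\ge1/(4\Lambda)$, so the second term is at least a positive constant depending on $N$ and $\Lambda$. Choosing first $\eps$ and then $c$ small, we get $\mathcal LF>0$ wherever $M=F$.

If $\eta_1<\min(\eps,c^{N-2},\frac13)$, then $M<F$ at $t=0$, at $r=1$ and at $r=\rho$. There can be no first touching point, so $M<F$. Letting $t\to1$ gives $m(\cdot,1)\le\frac12$.

For $\theta\in(0,1)$ let $D=r^2+t-1+\theta$. The right-hand side of \eqref{weq}, evaluated at $1/D$, is
\[
-(N+4)D^{-2}+6r^2D^{-3}\le-D^{-2}=(1/D)_t\qquad(t\ge1).
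\]
So $1/D$ is a supersolution. It dominates $w$ at $r=1$. For small $\theta$ it also does so at $t=1$, because $w(\cdot,1)$ is bounded and at most $1/(2r^2)$. Hence $w\le1/D$.
\end{proof}

\subsection{Asymptotic profile of $U$}

\begin{proof}[Proof of Proposition \ref{finite}]
Since $\mu<\infty$, we have $M_0=0$.

{\bf Step 1. Convergence of the rescaled solutions.}
Let $t'\to T$ in Lemma \ref{moment}. This gives $m\le\Lambda$ on $(0,R_0/3)\times(0,T)$ for some $\Lambda\ge2$. By interior estimates, the family \eqref{scale} is precompact in $C^2_{loc}((0,\infty)\times(-\infty,0])$ as $\lambda\to0$. Every limit $\bar w$ solves \eqref{weq}, with
\[
0\le r^2\bar w\le\Lambda,\qquad r^3|\bar w_r|\le C,\qquad\bar u:=N\bar w+r\bar w_r\ge0,\qquad\bar w(r,0)=\mu r^{-2}.
\]
By Lemma \ref{BU} there is only one limit. So $w_\lambda\to\bar w$, and $\bar w$ is invariant under scaling: $\bar w=(-t)^{-1}\Phi(r/\sqrt{-t})$. Evaluating $\bar u$ at $(1,0)$ gives $\lambda^2U(\lambda)\to(N-2)\mu$. Thus $\alpha=(N-2)\mu$. Continuity of $\bar w$ and $\bar u$ at $(1,0)$ gives $\xi^2\Phi\to\mu$ and $\xi^2\Psi\to\alpha$ as $\xi\to\infty$.

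{\bf Step 2. $\mu>0$.}
If $\mu=0$, then $\bar w=0$ by Lemma \ref{BU}. So Lemma \ref{needle} applies to $w_\lambda(r,t-2)$ for a small $\lambda$. Then $w$ is bounded near $(0,T)$, which contradicts $0\in B(u)$.

{\bf Step 3. The case $\mu\ne2$.}
By Lemma \ref{odelem} there is $\theta\in(0,1)$ with $\theta^2\Phi(\theta)\le2^{1-N}\eta_1$. Since $\xi^N\Phi$ is nondecreasing, $\theta^2\bar w(\theta,t)\le\eta_1/2$ for $-1-2\theta^2\le t\le-1$. For all small $\lambda$, Lemma \ref{needle} then applies to $\theta^2w_\lambda(\theta r,-1-2\theta^2+\theta^2t)$. It gives $w_\lambda(r,-1)\le\theta^{-2}$ for $r\le\theta$. Together with $m\le\Lambda$, this means that
\[
w\le C(r^2+T-t)^{-1}\qquad\text{near }(0,T).
\]
Hence $w_\lambda\to\bar w$ in $C^2_{loc}$ on $(\R^{N+2}\times(-\infty,0])\setminus\{(0,0)\}$, and $\Psi$ is smooth at the origin. Since $\alpha>0$, the strong maximum principle for \eqref{ueq} gives $\Psi>0$. So $\bar u$ is continuous and positive on the compact set $\{r^2-t=1,\ t\le0\}$. Taking $\lambda^2=|x|^2+T-t$, we obtain (ii).

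{\bf Step 4. The case $\mu=2$.}
By Lemma \ref{BU}, $\bar w=2r^{-2}$. Taking $\lambda=|x|$ gives the convergence in (iii). As $\theta$ is arbitrary there, blow-up is of type II. It remains to exclude $3\le N\le9$.

We first find $R,c>0$ and $t_0<T$ such that
\begin{equation}\label{bdry}
|m(R,t)-2|\ge c\qquad\text{for }t_0\le t<T.
\end{equation}
If $M(R',\cdot)$ is unbounded for some $R'$, then $m(2R',t)\to\infty$ by Lemma \ref{moment}, and we take $R=2R'$. Otherwise $W$ is defined on $(0,\infty)$, and any $R$ with $R^2W(R)\ne2$ will do. Such an $R$ exists. Indeed, if $W\equiv2r^{-2}$, then $m$ is bounded by Lemma \ref{moment}, and Lemma \ref{BU} gives $w\equiv2r^{-2}$, although $w$ is bounded for $t<T$.

The function $w-2r^{-2}$ is negative near $r=0$, locally uniformly in $t<T$. By \eqref{bdry} and Lemma \ref{zero}, at some time $t_1\in(t_0,T)$ it has finitely many zeros in $(0,R]$, say $k$, all simple. By \eqref{steady}, for large $a$ the function $w(\cdot,t_1)-w_a$ has $k$ zeros in $[0,R]$, and $w(R,t)\ne w_a(R)$ on $[t_1,T)$. So $W-w_a$ has at most $k$ sign changes in $(0,\min(R,R_0))$. On the other hand, for each $\rho>0$,
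\[
r^2\big(W(r)-w_a(r)\big)\big|_{r=\rho/\sqrt a}\to2-f_1(\rho)\qquad\text{as }a\to\infty .
\]
For $3\le N\le9$ the limit changes sign infinitely often, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decr}]
We show that $M$ is bounded on some ball.

{\bf Case 1. $(T-t_1)u<1$ at some point, at some time $t_1\in(0,T)$.}
Since $u$ is nonincreasing, $y-(T-t_1)M(y,t_1)\to\infty$ as $y\to\infty$. Choose $y_1$ where this expression has a value $\gamma>0$. Let $L=M(y_1,t_1)$ and $j(t)=M(\gamma+L(T-t),t)$. As $M_{yy}\le0$, \eqref{My} gives $j'\le(j-L)u$, and $j(t_1)=L$. So $j\le L$, and $M\le L$ for $y\le\gamma$ and $t_1\le t<T$.

{\bf Case 2. $(T-t)u\ge1$ everywhere.}
Put $s=T-t$ and $\psi=w-1/(Ns)\ge0$. In $\R^{N+2}$,
\[
\psi_t=\Delta\psi+u\psi+\frac{N\psi+r\psi_r}{Ns}\ge\Delta\psi+\frac{r\psi_r}{Ns}+\frac2s\psi .
\]
Thus $s^2\psi(s^{1/N}X,t)$ is a nonnegative supersolution of the heat equation in the variables $X$ and $\int_0^t(T-t')^{-2/N}dt'$. This new time runs over a bounded interval, because $N\ge3$. Since $u_0$ is not constant, $\psi\not\equiv0$. So the supersolution is bounded below by a positive constant on $|X|=1$ as $t\to T$. This says that $w\ge cs^{-2}$ at $r=s^{1/N}$, whereas Lemma \ref{moment} gives $w\le Cs^{-1}$ there. Hence Case 2 cannot occur.

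By Lemma \ref{smooth}, $u$ and $|\nabla v|=rw$ stay bounded near some point. Theorem A gives $B(u)=\{0\}$ and $\mu<\infty$. Proposition \ref{finite} completes the proof.
\end{proof}

\section{Asymptotic profile when $\mu=\infty$}

In this section the space variable is $y=r^N/N$, unless $r$ is written. We set
\[
G=y-(T-t)M .
\]
The inviscid characteristic of \eqref{My} through $(y,t)$ is at position $G(y,t)$ at time $T$. By \eqref{My},
\begin{equation}\label{Geq}
G_t=\nu G_{yy}+MG_y,\qquad G_y=1-(T-t)u .
\end{equation}

\subsection{The outer region}

With $R_0$ as in Lemma \ref{smooth}, we work under the following condition.

\smallskip\noindent{\bf (S)} {\it There are $t_0\in(0,T)$ and $\bar y\in(0,R_0^N/N)$ such that, for each $t\in[t_0,T)$, we have $2(T-t)M(\bar y,t)\le\bar y$, and there is $y_*(t)\in(0,\bar y)$ with
\[
(T-t)\,u(y_*(t),t)=1,\qquad u_y(\cdot,t)<0\ \text{ on }[y_*(t),\bar y].
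\]}

\begin{lem}\label{Slem}
If $B(u)\ne\R^N$ and $U$ is unbounded near the origin, then (S) holds.
\end{lem}

\begin{proof}
By \eqref{ueq}, $\phi=u_r/r$ solves
\begin{equation}\label{phieq}
\phi_t=\Delta\phi+rw\phi_r+(2w+rw_r+2u)\phi\qquad\text{in }\R^{N+2}.
\end{equation}
There are arbitrarily small $R$ with $U_r(R)<0$. For each such $R<R_0$, Lemma \ref{zero} shows that for $t$ near $T$ the zeros of $\phi(\cdot,t)$ in $[0,R]$ are simple and their number $n(R)$ is constant. Choose $R$ with $n(R)$ minimal. Let $\rho(t)$ be the largest of these zeros, or $0$ if there is none. If $R'<R$ and $U_r(R')<0$, then $n(R')=n(R)$, so $\rho(t)<R'$ for $t$ near $T$. Hence $\rho(t)\to0$.

Put $J(t)=u(\rho(t),t)$. Since $u_r<0$ on $(\rho(t),R]$ and $U$ is unbounded, $J(t)\to\infty$. At $r=\rho(t)$ we have $u_r=0$ and $\Delta u<0$, so $J'<J^2$. Integrating $(1/J)'>-1$ up to $T$ gives $(T-t)J>1$. As $u$ and $M$ are bounded at $r=R$, condition (S) holds with $\bar y=R^N/N$ and $t_0$ near $T$.
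\end{proof}

\begin{lem}\label{outer}
Assume (S). Then $G(\cdot,t)$ has a unique zero $y_c(t)$ in $[y_*(t),\bar y]$. The curve $y_c$ is $C^1$ and tends to $0$ as $t\to T$. In the \emph{outer region} $y_c(t)\le y\le\bar y$ we have $u_y<0$ and $(T-t)u<1$. If $M$ is used as the space variable in this region, then
\begin{equation}\label{level}
\partial_MG>0,\qquad\partial_tG\big|_{M}=-\nu\,\partial_Mu>0 .
\end{equation}
The function $M_c(t)=M(y_c(t),t)=y_c(t)/(T-t)$ is decreasing.
\end{lem}

\begin{proof}
On $[y_*,\bar y]$ we have $G_{yy}>0$, and $G_y(y_*,t)=0$. So $y_*$ is $C^1$ by the implicit function theorem. It tends to $0$, because $u$ is bounded on compact subsets of $(0,\bar y]$ up to time $T$. By \eqref{Geq}, $\frac d{dt}G(y_*(t),t)=\nu G_{yy}>0$. Since $G(y_*(t),t)\le y_*(t)\to0$, we conclude that $G(y_*(t),t)<0$. Also $G(\bar y,t)\ge\bar y/2$. This gives a unique zero $y_c$, which is simple, and $y_c\le(T-t)M(\bar y,t)\to0$.

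At fixed $M$, we have $\partial_ty=-M_t/u=-M-\nu u_y/u$, and $\partial_MG=1/u-(T-t)$. This is \eqref{level}. Finally $G=0$ at $M=M_c(t)$, so $M_c'<0$.
\end{proof}

We shall use moving frames. Given $L,\tau,b>0$, put
\begin{equation}\label{frame}
s=\frac{T-t}\tau,\qquad z=\frac{y-L(T-t)}b,\qquad P=\frac\tau b(M-L),\qquad q=P_z=\tau u .
\end{equation}
A dot denotes $-\partial_s$, the forward time derivative. Then $G/b=z-sP$, and
\begin{equation}\label{Peq}
\dot P=aP_{zz}+PP_z,\qquad\dot q=(aq_z)_z+Pq_z+q^2,\qquad a=\sigma^2(s+\kappa z)^\beta,
\end{equation}
where
\[
\sigma=\frac{\sqrt{\tau\nu(L\tau)}}b,\qquad\kappa=\frac b{L\tau}.
\]
The origin corresponds to $z=-s/\kappa$, where $P=-1/\kappa$. The curve $y_c$ becomes $z_c(s)$, and we write $p_c(s)=P(z_c(s),s)$. Thus $z_c=sp_c$, and $p_c$ is continuous and decreases as $s$ decreases.

\subsection{A regularity criterion}

Assume (S). Given $\tau\in(0,T-t_0]$ and $b,h>0$, use the frame \eqref{frame} with $L=M_c(T-\tau)$, and put $\eps=\tau h$. We call $(\tau,b,h)$ \emph{$\eta$-admissible} if
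\[
\sigma,\kappa,\eps\le\eta,\qquad h\ge2\sup_{t_0\le t<T}u(\bar y,t),\qquad u(y,T-\tau)\le h\ \text{ for }L\tau-b\le y\le\bar y .
\]

\begin{prop}\label{crit}
There is $\eta=\eta(N)\in(0,\frac1{10})$ such that, if (S) holds and an $\eta$-admissible triple exists, then $U$ is bounded on $(0,\bar y]$.
\end{prop}

\begin{proof}
Fix $\lambda=2^{-24}$. We show that an admissible triple at time $T-\tau$ produces another at time $T-\lambda\tau$. Below, $C$ depends only on $N$, and $o(1)$ denotes quantities that tend to $0$ with $\eta$, uniformly in all other data.

At $s=1$ we have $P(0,1)=0$, and $0<q\le\eps$ for $z\ge-1$. For $s\le1$ we have $p_c\le0$ and $z_c\le0$. By (S), the boundary $y=\bar y$ lies in $z\ge1/\kappa>3$, and $q\le\eps/2$ there. Let $\theta=\lambda/32$. Fix a smooth nonincreasing $\chi_0$, equal to $1$ on $(-\infty,-\theta]$ and to $0$ on $[0,\infty)$.

{\bf Step 1. Upper bound.}
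Let $\bar P=\eps e^{1-s}\sqrt{1+z^2}$. Since $a\le2\sigma^2(1+z^2)$,
\[
a\bar P_{zz}+\bar P\bar P_z\le(2\sigma^2+e\eps)\bar P<\dot{\bar P}.
\]
We have $P<\bar P$ at $s=1$ and at $y=0$, and $P_z<\bar P_z$ at $y=\bar y$. So $P<\bar P$. As $P$ is increasing in $z$,
\begin{equation}\label{up}
P\le10\eps\qquad\text{for }z\le3,\quad0<s\le1 .
\end{equation}

{\bf Step 2. A weak shock is slow.}
Put
\[
\ell(s)=-\frac34s+\frac\lambda4,\qquad D=\frac32-\frac\lambda4 .
\]
Let $s_1$ be the largest $s\in[\lambda,1]$ with $P(\ell(s),s)=-D$, and let $s_1=\lambda$ if there is none. For $s_1\le s\le1$, the function $V=-P$ satisfies $-10\eps\le V\le D$ on $[\ell(s),3]$. Let $\chi=\chi_1\chi_2$, where $\chi_1=\chi_0(\ell(s)-z)$ and $\chi_2=\chi_0(z-2)$. By \eqref{Peq},
\[
-\frac d{ds}\int\chi V=\int(a\chi)_{zz}V+\int\chi_{1,z}\chi_2V\Big(\frac V2-\frac34\Big)+\frac12\int\chi_1\chi_{2,z}V^2\le C\sigma^2+C\eps,
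\]
because $\chi_{1,z}\ge0\ge\chi_{2,z}$ and $D<\frac32$. At $s=1$ we have $\int\chi V\le3\eps$. Hence $\int\chi V\le o(1)$. Since $V$ is decreasing in $z$, this and \eqref{up} give
\begin{equation}\label{wedge}
|P|\le o(1)\qquad\text{for }\ell(s)+\frac\lambda{16}\le z\le3,\quad s_1\le s\le1 .
\end{equation}
In particular $z-sP<0$ at $z=-\lambda/4$. As $z-sP>0$ to the right of $z_c$, we get $-\lambda/4<z_c\le0$. Therefore
\begin{equation}\label{pc}
p_c(s)=o(1),\qquad z_c(s)=o(1)\qquad\text{for }s_1\le s\le1 .
\end{equation}

{\bf Step 3. A strong shock would cross $z_c$.}
Suppose that $P(\ell(s_1),s_1)=-D$. For $0<s\le s_1$ put
\[
Q=(P+D)_+,\qquad\zeta(s)=\ell(s_1)+\frac D2(s_1-s),\qquad\chi=\chi_0(z-\zeta(s)).
\]
Note that $\frac\lambda8-\frac D2s\le\zeta(s)\le\frac\lambda4$, that $Q=0$ near $y=0$, and that $\chi Q=0$ at $s=s_1$. We integrate \eqref{Peq} by parts over $\{P>-D\}$. The boundary term at $P=-D$ and the term containing $a_z$ are nonpositive, since $P_z\ge0$ and $a_z\ge0$. Thus
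\[
-\frac d{ds}\int\chi Q\le\int a|\chi_z|Q_z+\frac12\int|\chi_z|\,Q(Q-D)\le C\sigma^2+C\eps,
\]
where we used $Q\le D+10\eps$ from \eqref{up}. So $\int\chi Q\le o(1)$. Since $Q$ is nondecreasing in $z$, we get $Q(\zeta-2\theta,s)\le o(1)$, and hence
\begin{equation}\label{cross}
P\le-D+o(1)\qquad\text{for }z\le\frac\lambda{16}-\frac D2s,\quad0<s\le s_1 .
\end{equation}
For small $s$ the point $z_c\le0$ lies in this region, so $p_c\le-D+o(1)$. By \eqref{pc} and continuity, $p_c(s)=-D/2$ for some $s<s_1$. But then $z_c=-Ds/2$ also lies in the region of \eqref{cross}, a contradiction. Therefore $s_1=\lambda$, and \eqref{wedge} and \eqref{pc} hold for $\lambda\le s\le1$.

{\bf Step 4. Bound for the density.}
Let $d(s)=\frac34s-\frac38\lambda$ and $\Omega=\{|z|\le d(s),\ \lambda\le s\le1\}$. The $\sigma^2$-neighbourhood of $\Omega$ in $\{\lambda\le s\le1\}$ lies in the region of \eqref{wedge}. In the variables $z/\sigma^2$ and $(1-s)/\sigma^2$, the equation for $P$ is uniformly parabolic there, with Lipschitz leading coefficient and bounded drift. The initial gradient in these variables is at most $\eps\sigma^2$. We apply the local gradient estimate, which is valid up to the initial time \cite[Chapter V, \S3]{LSU}, on unit cylinders. It gives
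\[
q\le\omega\sigma^{-2}\quad\text{in }\Omega,\qquad\text{with }0<\omega=o(1).
\]
Define
\[
q_1=\frac\eps{1-2\eps(1-s)},\qquad q_2=\frac{2\omega}{\sigma^2}\,e^{-d(s)/(4\sigma^2)}\cosh\frac z{4\sigma^2}.
\]
Then $q\le q_1+q_2$ on the parabolic boundary of $\Omega$, and $q_2\le2\omega\sigma^{-2}$ in $\Omega$. Moreover $\dot q_1=2q_1^2$. Since $a\le2\sigma^2$ in $\Omega$,
\[
\dot q_2-aq_{2,zz}-(a_z+P)q_{2,z}-2q_2^2\ge\Big(\frac3{16}-\frac2{16}-o(1)\Big)\frac{q_2}{\sigma^2}\ge0 .
\]
So $q_1+q_2$ is a supersolution of the equation for $q$, and $q\le q_1+q_2$ in $\Omega$. For $s=\lambda$ and $|z|\le\lambda/4$ we have $q_2\le\sigma^{-2}e^{-\lambda/(32\sigma^2)}\le\sigma^{25}$. Recall that $z_c(\lambda)=o(1)$ and that $q$ decreases to the right of $z_c$. Hence
\begin{equation}\label{newq}
q(z,\lambda)\le\frac\eps{1-2\eps}+\sigma^{25}\qquad\text{for }z\ge z_c(\lambda)-\frac\lambda8,\quad y\le\bar y .
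\end{equation}

{\bf Step 5. Iteration.}
Put
\[
\tau'=\lambda\tau,\qquad b'=\frac{\lambda b}8,\qquad h'=\frac h{1-2\eps}+\frac{\sigma^{25}}\tau .
\]
By \eqref{pc}, $L'=M_c(T-\tau')=L(1+\kappa p_c(\lambda))$ lies in $[L/2,L]$. Since $(\beta-1)/2\ge1/6$, the new parameters satisfy
\[
\sigma'\le8\lambda^{(\beta-1)/2}\sigma\le\frac\sigma2,\qquad\kappa'\le\frac\kappa4,\qquad\eps'\le\frac{\eps+\sigma}4 .
\]
With \eqref{newq}, this shows that $(\tau',b',h')$ is $\eta$-admissible. Iterating, we obtain admissible triples $(\tau_j,b_j,h_j)$ with $\tau_j=\lambda^j\tau$, $\sum\eps_j<\infty$ and $\sigma_j^{25}/\tau_j\le2^{-j}\sigma^{25}/\tau$. So the $h_j$ are bounded. Since $u(\cdot,T-\tau_j)\le h_j$ on $[y_c(T-\tau_j),\bar y]$ and $y_c\to0$, we conclude that $U\le\sup_jh_j$.
\end{proof}

\subsection{Asymptotic profile of $U$}

\begin{proof}[Proof of Proposition \ref{infinite}]
Suppose that $U$ is unbounded near the origin and that \eqref{gap} fails. By Lemma \ref{Slem}, condition (S) holds, and so $U$ is nonincreasing on $(0,\bar y]$. It is positive there by the strong maximum principle. There are radii $r_k\to0$ such that $m_k=r_k^2W(r_k)\to\infty$ and $r_k^2U(r_k)m_k^{-\vartheta}\to0$. We shall find an admissible triple, contradicting Proposition \ref{crit}.

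{\bf Step 1. Choice of the frame.}
Let $y_k=r_k^N/N$. Use \eqref{frame} with $L=M(y_k,T)$, $b=y_k$, and $\tau$ determined by $\sigma=1$. Since $\vartheta=\beta/(1+\beta)$, this gives, with positive constants depending on $N$,
\[
\tau=c_Nr_k^2m_k^{-\vartheta}\to0,\qquad\kappa=c_N'm_k^{\vartheta-1}\to0,\qquad\eps:=\tau U(r_k)\to0 .
\]
At the final time, $P(1,0)=0$ and $0<P_z(z,0)\le\eps$ for $z\ge1$. We take $k$ large and $0\le s\le2$.

{\bf Step 2. Upper bound for $P$.}
Put $\delta=\eps^{1/4}$. The levels $P=p\le\delta$ have $M\le L(1+\kappa)$, and $L(1+\kappa)\to M_0<M(\bar y,T)$. So these levels lie in $y<\bar y$. For $-1/\kappa<p\le\delta$ and $s>0$, let $\Gamma(p,s)$ be the value of $z-sP$ at the level $P=p$ if $p\ge p_c(s)$. Let $\Gamma(p,s)=0$ otherwise. By Lemma \ref{outer}, $\Gamma$ is nonnegative, nondecreasing in $p$, and nondecreasing as $s\downarrow0$. Every level $p\ge0$ eventually lies in the outer region, since $y_c\to0$. Therefore the limit at $s=0$ satisfies
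\[
\Gamma(p,0)\ge1+\frac p\eps\quad(p\ge0),\qquad\Gamma(p,0)\le\Gamma(0,0)=1\quad(p\le0).
\]
Let $E(s)=\int_{-1/\kappa}^\delta\Gamma\,dp$ and $E_+(s)=\int_0^\delta\Gamma\,dp$. If $p_c(s)\ge\delta$, then $E(s)=0$. If $p_c(s)<\delta$, we use $\Gamma(p_c,s)=0$, \eqref{level} and $\partial_pa=a_z/q$ to obtain
\[
\dot E=-\int_{p_c}^\delta a\,\partial_pq\,dp\le(aq)\big|_{p=p_c}+\int_{p_c}^\delta a_z\,dp .
\]
At $p=p_c$ we have $q\le1/s$ and $a=s^\beta(1+\kappa p_c)^\beta\le(2s)^\beta$. In the last integral, $z=\Gamma+sp\le\Gamma+2$, so
\[
a_z=\beta\kappa(s+\kappa z)^{\beta-1}\le2\kappa(5+\kappa\Gamma),
\]
and the interval has length at most $2/\kappa$. Hence $\dot E\le C+2\kappa^2E(0)$. Since $E(0)\le\kappa^{-1}+E_+(0)$,
\[
E_+(0)-E_+(s)\le E(0)-E(s)\le C+4\kappa^2E_+(0).
\]
Now $E_+(0)\ge\delta^2/(2\eps)=\frac12\eps^{-1/2}$, so $\delta\,\Gamma(\delta,s)\ge E_+(s)\ge\frac18\eps^{-1/2}$. It follows that
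\begin{equation}\label{Pup}
p_c(s)<\delta,\qquad P(z,s)\le\delta\ \text{ for }z\le\tfrac18\eps^{-3/4},\qquad0<s\le2 .
\end{equation}

{\bf Step 3. Lower bound for $P$.}
If $p_c(s)\le0$, the level $P=0$ is at $z=\Gamma(0,s)\le1$. If $p_c(s)>0$, it is to the left of $z_c=sp_c\le2\delta$. In both cases $P(1,s)\ge0$.

Fix $K\ge1$ and put $V=\delta-P$. On $[-K-1,2]\times[\frac12,2]$ we have $V\ge0$ and $V_z\le0$, and so
\[
\dot V=aV_{zz}+PV_z\ge aV_{zz}+\delta V_z .
\]
Here $a\to s^\beta$ smoothly as $k\to\infty$. Let $s\in[1,2]$. Then $V(\cdot,s)\ge V(-K,s)$ on $[-K-1,-K]$. Compare $V$ with the solution of the Dirichlet problem for this linear operator on $(-K-1,2)$ that starts from a fixed bump supported in $(-K-1,-K)$. This gives
\[
c_KV(-K,s)\le V(1,s-\tfrac12)\le\delta,
\]
with $c_K>0$ independent of $k$ and $s$. Together with \eqref{Pup}, this shows that $P\to0$ locally uniformly on $\R\times[1,2]$. By interior estimates, $q(\cdot,1)\to0$ locally uniformly on $\R$.

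{\bf Step 4. An admissible triple.}
For each fixed $z<0$ we have $z-P(z,1)<0$ when $k$ is large. With \eqref{Pup}, this gives $z_c(1)=p_c(1)\to0$. Thus $M_c(T-\tau)/L\to1$. Take $K=2/\eta$. Let $h$ be the larger of $2\sup_{[t_0,T)}u(\bar y,\cdot)$ and the maximum of $u(\cdot,T-\tau)$ on $[y_c(T-\tau)-Ky_k,\bar y]$. Since $q$ decreases to the right of $z_c$, Step 3 gives $\tau h\to0$. For the triple $(\tau,Ky_k,h)$ we have $\sigma\to1/K$ and $\kappa\to0$. So it is $\eta$-admissible for large $k$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit $\mu$ exists by Lemma \ref{mu}. If $\mu<\infty$, Proposition \ref{finite} gives $0<\alpha<\infty$ and (ii) or (iii). Let $\mu=\infty$. If $U$ is bounded near the origin, then $\alpha=0$ and $r^2W=M_0r^{2-N}+O(r^2)$, so $M_0>0$. Otherwise Proposition \ref{infinite} gives \eqref{gap}, and so $\alpha=\infty$. The last assertion of (iv) follows from $r^2W\ge M_0r^{2-N}$.
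\end{proof}

\subsection{A Dirac mass with bounded remainder}

\begin{proof}[Proof of Theorem \ref{ring}]
Normalize $\int\varphi\,dy=1$, so that $0\le M\le A$. For large $A$, Lemma \ref{moment} at $r=2$ gives $T\le C/A$. Since $w\le Ar^{-N}$, interior estimates show that $u$ is bounded away from the origin and tends to $0$ as $r\to\infty$, uniformly in $t<T$. Hence $B(u)=\{0\}$.

{\bf Step 1. $AT>3/2$ for large $A$.}
Suppose that $AT\le3/2$, and let $\chi=\chi_0(y-1+At/2)$ with $\chi_0$ as above. By \eqref{My} and $\nu'\ge0$,
\[
\frac d{dt}\int\chi M\,dy\le\int\nu|\chi_y|M_y\,dy+\frac12\int|\chi_y|M(M-A)\,dy\le CA .
\]
The integral $\int\chi M$ vanishes at $t=0$, and $\chi=1$ for $y\le9/40$. So $M\le C_1$ at $y=1/5$, with $C_1$ independent of $A$. Let $T_1=1/(5C_1)$, which exceeds $T$ for large $A$. Comparison in $\{y\le1/5\}$ with the constant solution $1/(N(T_1-t))$ of \eqref{weq} shows that $w$ is bounded there. This contradicts $0\in B(u)$.

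{\bf Step 2. Condition (S).}
The function $u_r(\cdot,t)$ has at most one sign change on $(0,\infty)$. This follows from Lemma \ref{zero}, by approximating the linear equation \eqref{phieq}, whose coefficients are bounded before time $T$, with Dirichlet problems on large balls.

Next, $\max u(\cdot,t)>1/(T-t)$. Otherwise the strong maximum principle for \eqref{ueq} would give $\max u(\cdot,t')<1/(T-t')$ at a later time $t'$. Comparison with a solution of $j'=j^2$ would then bound $u$ up to time $T$.

Let $y_*(t)$ be the largest zero of $(T-t)u-1$, and let $y\ge y_*(t)$. The maximum of $u(\cdot,t)$ is attained to the left of $y_*(t)$, and $u>0$ tends to $0$ at infinity. So $u_y(\cdot,t)$ is negative at some points $y'<y<y''$. At slightly earlier times $u_y$ is negative at $y'$ and $y''$, and hence nonpositive between them. The strong maximum principle for \eqref{phieq} gives $u_y(y,t)<0$. Thus (S) holds for every $t_0\in(0,T)$ and all large $\bar y$.

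{\bf Step 3. An admissible triple.}
At $t=0$ and for $y\ge5/4$ we have $G=y-AT$ and $u=0$. So $y_c(t_0)\to AT\in(\frac32,C]$ as $t_0\to0$. Take
\[
\tau=T-t_0,\qquad b=\eta\,y_c(t_0),\qquad h=\eta/\tau .
\]
Then $\kappa=\eps=\eta$, and $\sigma\le C\sqrt T/\eta\le\eta$ if $A$ is large. For small $t_0$ we have $y_c(t_0)-b>5/4$, so $u(\cdot,t_0)\le h$ on $[y_c(t_0)-b,\infty)$. For large $\bar y$ we have $2u(\bar y,\cdot)\le h$. The triple is therefore $\eta$-admissible, and $U$ is bounded by Proposition \ref{crit}. Hence $\alpha=0$, and $M_0>0$ by Theorem \ref{main}(i).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ang} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{BZ} X. Bai, M. Zhou, Exact blow-up profiles for the parabolic-elliptic Keller--Segel system in dimensions $N\ge3$, arXiv:2406.07201.
\bibitem{BHN} P. Biler, D. Hilhorst, T. Nadzieja, Existence and nonexistence of solutions for a model of gravitational interaction of particles II, Colloq. Math. 67 (1994), 297--308.
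\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, S. C. Venkataramani, Diffusion, attraction and collapse, Nonlinearity 12 (1999), 1071--1098.
\bibitem{CS} L. D. Chabi, Ph. Souplet, Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$, arXiv:2601.14469.
\bibitem{CP} X.-Y. Chen, P. Pol\'a\v cik, Asymptotic periodicity of positive solutions of reaction diffusion equations on a ball, J. Reine Angew. Math. 472 (1996), 17--51.
\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi, V. T. Nguyen, Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher, J. Funct. Anal. 285 (2023), 110065.
\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v Sver\'ak, Backward uniqueness for parabolic equations, Arch. Ration. Mech. Anal. 169 (2003), 147--157.
\bibitem{GMS} Y. Giga, N. Mizoguchi, T. Senba, Asymptotic behavior of type I blowup solutions to a parabolic-elliptic system of drift-diffusion type, Arch. Ration. Mech. Anal. 201 (2011), 549--573.
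\bibitem{HMV1} M. A. Herrero, E. Medina, J. J. L. Vel\'azquez, Finite-time aggregation into a single point in a reaction-diffusion system, Nonlinearity 10 (1997), 1739--1754.
\bibitem{HMV2} M. A. Herrero, E. Medina, J. J. L. Vel\'azquez, Self-similar blow-up for a reaction-diffusion system, J. Comput. Appl. Math. 97 (1998), 99--119.
\bibitem{HQSW} T. Y. Hou, X. Qin, P. Song, Z. Wang, On the stability of type II blowup for the Keller--Segel system in high dimensions, arXiv:2609.16467.
\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
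\bibitem{MM1} H. Matano, F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, Comm. Pure Appl. Math. 57 (2004), 1494--1541.
\bibitem{MM2} H. Matano, F. Merle, Classification of type I and type II behaviors for a supercritical nonlinear heat equation, J. Funct. Anal. 256 (2009), 992--1064.
\bibitem{MS1} N. Mizoguchi, T. Senba, Type II blowup of solutions to an elliptic-parabolic system, Adv. Math. Sci. Appl. 17 (2007), 505--545.
\bibitem{MS2} N. Mizoguchi, T. Senba, A sufficient condition for type I blowup in a parabolic-elliptic system, J. Differential Equations 250 (2011), 182--203.
\bibitem{NNZ} V. T. Nguyen, N. Nouaili, H. Zaag, Construction of type I-Log blowup for the Keller--Segel system in dimensions 3 and 4, arXiv:2309.13932.
\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems, Birkh\"auser, 2007.
\bibitem{SW} Ph. Souplet, M. Winkler, Blow-up profiles for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$, Comm. Math. Phys. 367 (2019), 665--681.
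\end{thebibliography}
\end{document}
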